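# Exact minimisers for confined elasticae and the location of buckling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly the least elastic energy of an embedded closed curve of length $2\pi+\delta$ in the unit disc, for all $0<\delta\le 1/10$. The minimiser is unique up to rotation and consists of one circular arc and one arc of an elastica. The known expansion $2\pi+\Theta\delta^{1/3}+o(\delta^{1/3})$ is the beginning of a convergent series. For convex containers whose boundary is the only minimiser at its own length, we prove that a slightly longer curve forms a single blister at a point of least curvature, and we expand its energy up to $o(\delta)$. Closeness to the disc in $C^{2,\alpha}$ guarantees this hypothesis precisely when $\alpha\ge 2/5$.

## 1. Introduction

A closed plane curve $\gamma$ with curvature $\kappa$ has elastic energy

$$\mathcal W(\gamma)=\int_\gamma\kappa^2\,d\mathcal H^1 .$$

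We minimise $\mathcal W$ among curves which are slightly too long for the region that confines them. By a *container* we mean a bounded convex domain $\Omega\subset\mathbb R^2$ whose boundary $\Gamma$ is smooth and has curvature $h>0$. Its perimeter is denoted by $P$. Let $\mathcal M_L^\Omega$ be the class of smooth embedded closed curves of length $L$ in $\Omega$, parametrised with constant speed, and set

$$m_\Omega(L)=\inf_{\mathcal M_L^\Omega}\mathcal W,\qquad m=m_{B_1(0)} .$$

A *minimiser* is a curve of least energy in the class $\overline{\mathcal M}{}_L^\Omega$ of $W^{2,2}$-curves which are $C^1$-limits of curves in $\mathcal M^\Omega_L$. Such curves may touch $\Gamma$ and themselves.

Confined elastic curves were studied in [5, 7], and the analogous problem for surfaces in [11]. For the disc, Wojtowytsch [13, Theorem 1.1] proved that

$$m(2\pi+\delta)=2\pi+\Theta\,\delta^{1/3}+o(\delta^{1/3}),\qquad \Theta=6^{1/3}\rho^2\approx36.69,$$

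where $\rho\approx4.4934$ is the first positive solution of $\tan\rho=\rho$. His argument passes to an obstacle problem on the line and leaves the shape of the actual minimisers open. He conjectured that they form a single symmetric bump. He also conjectured that attachment to the boundary remains optimal in domains $C^2$-close to a disc, with buckling at the point of least curvature. Mugnai [10] has since settled the opposite limit, $m(L)=L+c_1L^{4/9}+O(L^{1/3})$ as $L\to\infty$. For small excess length, we know of no improvement on [13].

Our first result replaces the asymptotic formula by an identity. For $0\le k\le1/\sqrt2$, write $\Delta(\psi)=\sqrt{1-k^2\sin^2\psi}$ and let $\varphi=\varphi(k)$ be the unique solution in $(0,\pi/2)$ of

$$\Delta(\varphi)\tan\varphi=\int_0^{\pi+\varphi}\frac{1-2k^2\sin^2\psi}{\Delta(\psi)}\,d\psi. \tag{1.1}$$

With $\beta=2\arcsin(k\sin\varphi)$, put

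$$D(k)=4k\cos\varphi\int_0^{\pi+\varphi}\frac{d\psi}{\Delta(\psi)}-2\beta,\qquad w(k)=\frac{4k}{\cos\varphi}\int_0^{\pi+\varphi}\frac{\cos^2\psi}{\Delta(\psi)}\,d\psi-2\beta .$$

**Theorem 1.1.** *Let $0<\delta\le 1/10$. There is exactly one $k\in(0,1/\sqrt2)$ with $D(k)=\delta$, and*

$$m(2\pi+\delta)=2\pi+w(k).$$

*Moreover, the following hold.*

1. *The minimiser is unique up to rotation. It consists of an arc of the unit circle of length $2\pi-2\beta$ and a reflection symmetric elastica of modulus $k$. It is of class $C^{2,1}$ but not $C^3$.*
2. *The function $m$ is real-analytic, strictly increasing and strictly concave on $(2\pi,2\pi+1/10]$.*
3. *For small $\delta$, it is given by a convergent series*

$$m(2\pi+\delta)=2\pi+\sum_{j=0}^\infty\Theta_j\,\delta^{(2j+1)/3},\qquad\Theta_0=\Theta,\quad\Theta_1=-\frac{33\rho^2+35}{40}\approx-17.53 .$$

The deformations covered are large: at $\delta=1/10$ the depth of the blister is about half the radius.

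As *equilibria*, these curves are known in mechanics [3, 2, 6]. In particular, De Pascalis, Napoli and Turzi [6] assume a single symmetric blister, describe it by elliptic integrals and expand its shape in powers of $\delta^{1/3}$. What is new here is the proof that it is the global minimiser, and the only one.

We call a container *tight* if $\Gamma$ is the only minimiser of length $P$. With primes denoting arc-length derivatives, let

$$h_0=\min_\Gamma h,\qquad h_2=\min\{h''(x)\mid h(x)=h_0\}.$$

**Theorem 1.2.** *If $\Omega$ is tight, then as $\delta\searrow0$*

$$m_\Omega(P+\delta)=\mathcal W(\Gamma)+\Theta\,h_0^{4/3}\delta^{1/3}+\Big(\Theta_1h_0^2+\frac{4\rho^2}{5}\,\frac{h_2}{h_0}\Big)\delta+o(\delta).$$

*For small $\delta$, every minimiser is embedded and coincides with $\Gamma$ outside a single arc of length $(2+o(1))(6\delta/h_0^2)^{1/3}$. The distance from this arc to the set $\{h=h_0,\ h''=h_2\}$ tends to zero.*

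Thus buckling occurs where the curvature is least, and ties are broken by $h''$. It remains to decide whether containers near the disc are tight. We describe them in polar coordinates as $\Omega=\{r<1/U(\vartheta)\}$.

**Theorem 1.3.**

1. *There is $\varepsilon>0$ such that every container with $\|U-1\|_{C^{2,2/5}}\le\varepsilon$ is tight.*
2. *There are containers $\Omega_j$, with $U_j\to1$ in $C^{2,\alpha}$ for every $\alpha<2/5$, such that*

$$\sup_{0\le\delta\le j^{-12/5}}m_{\Omega_j}(P_j+\delta)<\mathcal W(\Gamma_j).$$

The conjecture on attachment therefore fails for $C^2$-closeness and holds for $C^{2,2/5}$-closeness, and the exponent $2/5$ is sharp.

The main step is a structure result which involves no linearisation. A maximum principle shows that each detached arc contains a full period of an elastica, and a concavity argument shows that a minimiser cannot contain two. The second argument is related to the known instability of elasticae with several periods [12, 9] and to the subadditivity argument in [13, Lemma 4.1].

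Section 2 collects background material, and Section 3 contains the structure result. Theorems 1.1, 1.2 and 1.3 are proved in Sections 4, 5 and 6, and Section 7 summarises what remains open. Two standard arguments and one numerical estimate are deferred to the appendix.

## 2. Background on Elastic Curves

We identify curves with their reparametrisations. Embedded curves are oriented counterclockwise and parametrised by arc-length $s$. We write $T=(\cos\theta,\sin\theta)$ for the tangent, $\nu=(-\sin\theta,\cos\theta)$ for the normal, and $\kappa=\theta'$. The *contact set* is $\{s\mid\gamma(s)\in\Gamma\}$, and the components of its complement are the *free arcs*.

**Lemma 2.1.** *A minimiser exists whenever $\mathcal M^\Omega_L\ne\emptyset$. Every embedded $W^{2,2}$-curve of length $L$ in $\overline\Omega$ is a strong $W^{2,2}$-limit of curves in $\mathcal M_L^\Omega$. In particular, an embedded minimiser has energy $m_\Omega(L)$.*

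Self-contact will be excluded by the following inequality of Miura, Müller and Rupp.

**Theorem 2.2** ([8, Theorem 1.4]). *An immersed closed plane $W^{2,2}$-curve of length $L$ and rotation number $\pm1$ which is not injective satisfies $L\,\mathcal W\ge C_{2T}\approx146.628$.*

We only use that $C_{2T}>141$. By continuity, all curves in $\overline{\mathcal M}{}_L^\Omega$ have rotation number $\pm1$.

**Lemma 2.3.** *Let $\gamma$ be an embedded minimiser with $L>P$. Then $\gamma\in C^{2,1}$, and there is a multiplier $\lambda\in\mathbb R$ such that*

$$F=(\kappa^2+\lambda)T+2\kappa'\nu \tag{2.1}$$

*is constant on each free arc. At contact points, $\gamma$ and $\Gamma$ have the same oriented tangent and $\kappa\ge h$.*

Both lemmas are proved in Appendix A. The first variation computed there also gives the following formula. If an arc $[a,b]$ on which $F$ is constant is varied, and its end points and end angles move with velocities $\dot p$ and $\dot\theta$, then

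$$\dot{\mathcal W}-\lambda\,\dot{\mathcal H}{}^1=\big[\,2\kappa\,\dot\theta-F\cdot\dot p\,\big]_a^b. \tag{2.2}$$

We recall the classical description of these arcs. Suppose that $F$ is constant and $\kappa\not\equiv0$, and that either $\lambda>0$ or $\kappa$ has a zero. Then $|\lambda|<|F|$, so we may define $\omega>0$ and $k\in(0,1)$ by

$$|F|=2\omega^2,\qquad\lambda=2\omega^2(1-2k^2).$$

After a rotation, $F=|F|e_1$. Then (2.1) gives the pendulum equation $\theta''=-\omega^2\sin\theta$, and after a shift of $s$,

$$\kappa^2=|F|\cos\theta-\lambda,\qquad\sin\frac\theta2=-k\operatorname{sn}(\omega s,k),\qquad\kappa=-2k\omega\operatorname{cn}(\omega s,k). \tag{2.3}$$

Let $K=K(k)$ and $E=E(k)$ be the complete elliptic integrals. The period in (2.3) is $\Pi=4K/\omega$, and over any full period the curve is displaced by $4(2E-K)\omega^{-1}e_1$. The curvature is negative on half of each period, where its integral is $-4\arcsin k$. For $k^2\le1/2$, we have

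$$2(2E-K)=\int_0^\pi\frac{1-2k^2\sin^2\psi}{\Delta(\psi)}\,d\psi\ge\int_0^\pi\cos^2\psi\,d\psi=\frac\pi2. \tag{2.4}$$

## 3. Structure of Minimisers

In this section, $\gamma$ is an embedded minimiser of length $L>P$ with multiplier $\lambda$. We write $\kappa_-=\max\{-\kappa,0\}$.

**Lemma 3.1.** *Some free arc is of the form (2.3) with*

$$4\arcsin k\le\int_\gamma\kappa_-\,ds,\qquad\frac\pi\omega\le\mathcal H^1(\{\kappa<0\}).$$

*If $\int_\gamma|\kappa|\,ds<4\pi$, then $\lambda>0$.*

*Proof.* A convex curve in $\overline\Omega$ has length at most $P$, so $\kappa<0$ somewhere. Since $\kappa>0$ on the contact set and $\int\kappa\,ds=2\pi$, any component of $\{\kappa<0\}$ lies in a free arc and is bounded by two zeros of $\kappa$. It is therefore a half period of (2.3), which gives both inequalities.

Finally, $\int|\kappa|=2\pi+2\int\kappa_-\ge2\pi+8\arcsin k$. If this is less than $4\pi$, then $k^2<1/2$ and $\lambda>0$. ∎

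Regard $h$ as a function of the tangent angle of $\Gamma$, and define

$$\lambda_\Omega=\max\Big\{0,\ \max_\theta\big(-(h^2)_{\theta\theta}-h^2\big)\Big\}.$$

For a disc, $\lambda_\Omega=0$.

**Proposition 3.2.** *If $\lambda>\lambda_\Omega$, then $\gamma$ has exactly one free arc $(a,b)$, and the rest of $\gamma$ is a non-degenerate arc of $\Gamma$. The free arc is of the form (2.3) with $k^2<1/2$ and*

$$\Pi<b-a\le2\Pi,\qquad-\frac\pi2<\theta(a)<\theta(b)<\frac\pi2 .$$

*At both of its end points, $\kappa=h$.*

*Proof.* **Free arcs are graphs.** On a free arc, $F\cdot T=\kappa^2+\lambda>0$, so the arc cannot close up. Hence the contact set is non-empty and every free arc $(a,b)$ has distinct end points. Since $\kappa(a)>0$, the arc is of the form (2.3), with $k^2<1/2$ and $|\theta|<\pi/2$ on $[a,b]$.

Parametrise $\Gamma$ by its tangent angle, measured from $F$. The end points of the arc are the points of $\Gamma$ with angles $\theta(a)$ and $\theta(b)$. Computing the first component of the chord along both curves gives

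$$\int_{\theta(a)}^{\theta(b)}\frac{\cos\theta}{h(\theta)}\,d\theta=\int_a^b\cos\theta\,ds>0. \tag{3.1}$$

In particular, $\theta(a)<\theta(b)$.

**Every free arc has a point of negative curvature.** Suppose not. The zeros of $\operatorname{cn}$ are simple, so $\kappa>0$ on $[a,b]$ and we can use $\theta$ as the parameter. By (2.3), the function $z=\kappa^2-h^2$ satisfies

$$z_{\theta\theta}+z=-\lambda-(h^2)_{\theta\theta}-h^2<0 .$$

Therefore

$$\Big(\cos^2\theta\,\Big(\frac z{\cos\theta}\Big)_\theta\Big)_\theta=(z_{\theta\theta}+z)\cos\theta<0,$$

and $z/\cos\theta$ has no interior minimum. As $z\ge0$ at both ends, $\kappa>h$ in the interior. The right-hand side of (3.1) equals $\int\kappa^{-1}\cos\theta\,d\theta$, so it is strictly smaller than the left-hand side. This is a contradiction.

**Every free arc is longer than its period.** The curvature is positive at $a$ and $b$, so $(a,b)$ contains an entire half period of negative curvature. If $b\le a+\Pi$, the periodic continuation of $\kappa$ is therefore non-negative on $[b,a+\Pi]$. This gives

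$$\theta(b)-\theta(a)=\int_a^b\kappa\,ds\le\int_a^{a+\Pi}\kappa\,ds=0,$$

again a contradiction.

**The energy of a period is concave in its length.** Take a full period $[s_1,s_1+\Pi]$ inside a free arc with $\kappa(s_1)\neq0$. Its chord is $d\,e_1$ with $d=4(2E-K)/\omega$, and both end angles equal $\theta(s_1)$.

For $\tilde k$ near $k$, consider a full period of (2.3) with modulus $\tilde k$ and frequency $\tilde\omega=4(2E-K)(\tilde k)/d$. Since $\theta'(s_1)\ne0$, its phase can be chosen smoothly in $\tilde k$ so that the initial angle is $\theta(s_1)$. We obtain a smooth family of arcs with fixed end points and end tangents. Their lengths and multipliers are

$$\ell(\tilde k)=\frac{d\,K}{2E-K},\qquad\lambda(\tilde k)=\frac{32(2E-K)^2(1-2\tilde k^2)}{d^2}.$$

Here $K$ is increasing, and $2E-K$ is decreasing and positive by (2.4). Hence $\ell'>0$ and $\lambda'<0$. By (2.2), the derivative of the energy with respect to $\ell$ is $\lambda(\tilde k)$. The energy is thus a strictly concave function of $\ell$.

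**There is only one free arc.** Suppose that there are two free arcs, or one with $b-a>2\Pi$. Then we can select two disjoint periods as in the previous step. Lengthen one of them by $\tau$ and shorten the other by $\tau$. For small $|\tau|$, the result is an embedded $W^{2,2}$-curve of length $L$ in $\overline\Omega$, which is admissible by Lemma 2.1. Its energy is strictly concave in $\tau$ and cannot have a minimum at $\tau=0$.

So there is a single free arc, and $b-a\le2\Pi$. The contact set is then an interval with distinct end points, on which $\kappa=h$. By continuity of $\kappa$, this also holds at $a$ and $b$. ∎

## 4. Minimisation Problem in the Disc

We first study the functions in Theorem 1.1, then construct the corresponding curves, and finally identify them with the minimisers. We abbreviate

$$\Phi=\pi+\varphi,\qquad t=\int_0^\Phi\frac{d\psi}{\Delta},\qquad X=\int_0^\Phi\frac{1-2k^2\sin^2\psi}{\Delta}\,d\psi,\qquad S=\int_0^\Phi\sin^2\psi\,d\psi .$$

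**Lemma 4.1.** *For $0\le k\le1/\sqrt2$, equation (1.1) has a unique solution $\varphi\in(0,\pi/2)$. It exceeds $\pi/3$ and is an analytic function of $k^2$. For $k>0$, we have $\varphi'(k)<0$ and $D'(k)>0$. With $s_0=\rho/\sqrt{1+\rho^2}$,*

$$\tan\varphi=\rho\Big(1-\frac{k^2}4\Big)+O(k^4),\qquad D(k)=\frac43s_0^3k^3+O(k^5). \tag{4.1}$$

*Proof.* **Solving the equation.** Let $G(k,\varphi)=\Delta(\varphi)\tan\varphi-X$. Differentiation gives

$$G_\varphi=\Delta(\varphi)\tan^2\varphi>0 .$$

By (2.4), $G(k,0)\le-\pi/2$, so $G(k,\pi/3)\le-\pi/2+\sqrt3-\pi/3<0$. Also $G\to\infty$ as $\varphi\to\pi/2$. Hence there is a unique root, it exceeds $\pi/3$, and it is analytic in $k^2$ by the implicit function theorem.

**Monotonicity.** At the root, set $Z=\tan\varphi/\Delta(\varphi)=X/\Delta(\varphi)^2$. Since $\sin2\varphi\le\sqrt3/2<8\pi/27\le2\Phi/9$, we have

$$S=\frac\Phi2-\frac{\sin2\varphi}4\ge\frac49\Phi .$$

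We use the inequalities $(1-2z)(1-z)^{-1/2}\le1-\frac32z$ and $(1-z)^{-3/2}\ge1+\frac32z$ with $z=k^2\sin^2\psi$. For $k^2\le1/2$, they yield

$$Z\le\Phi\,\frac{1-\frac23k^2}{1-k^2}\le\Phi\Big(1+\frac23k^2\Big)\le\int_0^\Phi\frac{d\psi}{\Delta^3}. \tag{4.2}$$

In particular, $Z\le\frac43\Phi\le3S$. For $k>0$, it follows that

$$G_k=k\Big(\int_0^\Phi\sin^2\psi\Big(\frac2\Delta+\frac1{\Delta^3}\Big)d\psi-Z\sin^2\varphi\Big)>0,$$

and so $\varphi'<0$. Differentiating $D/4=kt\cos\varphi-\arcsin(k\sin\varphi)$ and using $\partial_k(k/\Delta)=\Delta^{-3}$, we obtain

$$\frac{D'(k)}4=\cos\varphi\Big(\int_0^\Phi\frac{d\psi}{\Delta^3}-Z\Big)-kt\sin\varphi\;\varphi'(k). \tag{4.3}$$

This is positive by (4.2).

**Behaviour at zero.** At $k=0$, we have $\Phi=t=Z=\tan\varphi=\rho$, $\sin\varphi=s_0$ and $S=\rho s_0^2/2$. Thus $G_k=k\rho s_0^2/2+O(k^3)$ and

$$\varphi'(k)=-\frac{k\rho}{2(1+\rho^2)}+O(k^3),$$

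which gives the first formula in (4.1). The bracket in (4.3) equals $k^2(3S-\rho s_0^2)+O(k^4)$. Each of the two terms in (4.3) is therefore $\frac12s_0^3k^2+O(k^4)$, which gives the second formula. ∎

For $0<k<1/\sqrt2$, we now define a closed curve $\gamma_k$. Let

$$\omega=\frac1{2k\cos\varphi},\qquad\lambda(k)=2\omega^2(1-2k^2)=\frac{1-2k^2}{2k^2\cos^2\varphi},$$

and take the arc (2.3) with $|s|\le t/\omega$. Since $\operatorname{sn}t=-\sin\varphi$ and $\operatorname{cn}t=-\cos\varphi$, its end angles are $\mp\beta$ and its curvature at both ends is $1$. Its chord is horizontal by symmetry. By (1.1), half the length of the chord is

$$X/\omega=2k\sin\varphi\,\Delta(\varphi)=\sin\beta .$$

We may thus place the end points at $(\mp\sin\beta,-\cos\beta)$ and close the curve by the longer arc of the unit circle. The resulting curve $\gamma_k$ is $C^{2,1}$. It is not $C^3$, because $\kappa'=\pm\omega^2\sin\beta\ne0$ at the ends of the elastica. The substitution $\sin\psi=\operatorname{sn}(\omega s)$ shows that

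$$\mathcal H^1(\gamma_k)=2\pi+D(k),\qquad\mathcal W(\gamma_k)=2\pi+w(k).$$

**Lemma 4.2.** *We have*

$$w'(k)=\lambda(k)D'(k),\qquad w+\lambda D=2(1+\lambda)(\tan\beta-\beta). \tag{4.4}$$

*If $k^2\le1/3$, then $\gamma_k$ is embedded in the closed unit disc.*

*Proof.* **The identities.** Apply (2.2) to the elastica as $k$ varies. At its ends, $\kappa=1$ and $F\cdot T=1+\lambda$, and the end points move along the unit circle. The elastica therefore contributes $2(1-\lambda)\beta'$ to $w'-\lambda D'$. The circular arc contributes $-2(1-\lambda)\beta'$, which proves the first identity.

For the second, integrate $\kappa^2+\lambda=F\cdot T$ over the elastica. This gives

$$(w+2\beta)+\lambda(D+2\beta)=2|F|\sin\beta,$$

and $|F|\cos\beta=1+\lambda$.

**Confinement.** The elastica is a graph $y(x)$ over $[-\sin\beta,\sin\beta]$. From $\kappa'=-\omega^2\sin\theta$, we find

$$y=-\cos\beta+\frac{1-\kappa}{\omega^2}.$$

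The part below the chord consists of the two end pieces, on which $\kappa>1$. On the left piece, $\frac d{dx}\sin\theta=\kappa>1$, and $\sin\theta=x$ at its initial point. Its slope thus exceeds that of the lower unit semicircle, and it stays above this semicircle. The right piece is symmetric.

With $c=\cos\varphi<1/2$, the remaining part satisfies

$$-\cos\beta\le y\le-\cos\beta+4k^2c(1+c).$$

As $\cos\beta=1-2k^2(1-c^2)$, the upper bound is less than $\cos\beta$ exactly when $2k^2(1+c)<1$. This holds for $k^2\le1/3$, so the remaining part lies in a rectangle inscribed in the unit circle. Apart from its end points, the graph therefore lies in the open disc. ∎

The only numerical input is the following estimate, proved in Appendix B.

**Lemma 4.3.** *For $k^2=1/6$, we have $D(k)>1/10$ and $(2\pi+D(k))(2\pi+w(k))<141$.*

*Proof of Theorem 1.1.* **Energy bound.** By Lemmas 4.1 and 4.3, there is exactly one $k$ with $D(k)=\delta$, and $k^2<1/6$. The curve $\gamma_k$ is admissible, and both $D$ and $w$ are increasing. Hence any minimiser $\gamma$ of length $L=2\pi+\delta$ satisfies $L\,\mathcal W(\gamma)<141$.

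By Theorem 2.2, $\gamma$ is embedded. Moreover,

$$\int_\gamma|\kappa|\,ds\le\sqrt{L\,\mathcal W(\gamma)}<4\pi,$$

so $\lambda>0$ by Lemma 3.1, and Proposition 3.2 applies.

**Finding the minimiser.** Let $(a,b)$ be the free arc, with modulus $\tilde k$ and frequency $\tilde\omega$, and rotate so that $F=|F|e_1$. Since $\kappa(a)=\kappa(b)=1$, the first equation in (2.3) gives

$$\theta(b)=-\theta(a)=:\tilde\beta\in(0,\pi/2).$$

Both $\operatorname{sn}$ and $\operatorname{cn}$ are therefore negative at $\tilde\omega b$. Shifting by a multiple of the period, we may assume that $\tilde\omega b=\tilde t\in(2K,3K)$. At $\tilde\omega a$, the function $\operatorname{cn}$ takes the same value and $\operatorname{sn}$ the opposite value, so $\tilde\omega a\equiv-\tilde t$ modulo $4K$. The bounds $4K<\tilde\omega(b-a)\le8K$ force $\tilde\omega a=-\tilde t$.

Let $\pi+\tilde\varphi$ be the Jacobi amplitude of $\tilde t$, so that $\tilde\varphi\in(0,\pi/2)$. Then

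$$2\tilde k\tilde\omega\cos\tilde\varphi=1,\qquad\sin(\tilde\beta/2)=\tilde k\sin\tilde\varphi .$$

The chord joins the points of the unit circle with tangent angles $\mp\tilde\beta$, so it has length $2\sin\tilde\beta$. This condition is equation (1.1) for $(\tilde k,\tilde\varphi)$. Thus $\gamma=\gamma_{\tilde k}$, and $D(\tilde k)=\delta$ implies $\tilde k=k$. This proves the formula for $m$ and statement (1).

**Dependence on the length.** Since $D'>0$, the function $m$ is analytic. By (4.4), $m'(2\pi+\delta)=\lambda(k)$. This is positive, and it is strictly decreasing in $k$ because $\cos\varphi$ increases. Statement (2) follows.

**The series.** The functions $D$, $w$ and $\beta$ are odd and analytic in $k$ near zero. By (4.1), the same is true of $\xi=(6D)^{1/3}=\beta+O(k^3)$, and $\xi'(0)\neq0$. Hence $w$ and $\beta$ are odd analytic functions of $\xi$, which gives the convergent series.

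To compute its coefficients, we use (4.1) and $k^2=\beta^2(1+\rho^2)/(4\rho^2)+O(\beta^4)$ to obtain

$$\lambda=\frac{(1-2k^2)\tan^2\varphi}{2\sin^2(\beta/2)}=\frac{2\rho^2}{\beta^2}+\lambda_0+O(\beta^2),\qquad\lambda_0=-\frac{13\rho^2+15}{12}.$$

On the other hand, $\lambda=\frac13\Theta_0\delta^{-2/3}+\Theta_1+O(\delta^{2/3})$ with $\delta=\xi^3/6$. Comparing the two expressions gives $\Theta_0=6^{1/3}\rho^2$ and

$$\beta=\xi+\frac{\lambda_0-\Theta_1}{4\rho^2}\,\xi^3+O(\xi^5). \tag{4.5}$$

The second identity in (4.4) now reads

$$\frac43\rho^2\xi+\frac{\Theta_1}3\xi^3=\frac43\rho^2\beta-\frac{17\rho^2+15}{90}\beta^3+O(\xi^5).$$

Inserting (4.5) and comparing cubic terms, we find

$$2\Theta_1=\lambda_0-\frac{17\rho^2+15}{30}=-\frac{33\rho^2+35}{20}.$$

This proves statement (3). ∎

**Remark 4.4.** With this value of $\Theta_1$, the cubic coefficient in (4.5) is $-(31\rho^2+45)/(480\rho^2)$. This agrees with the expansion of the detachment angle in [6, (35c)].

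## 5. Minimisation Problem in a Convex Container

We prove Theorem 1.2 by moving blisters between $\Omega$ and the disc of radius $1/h_0$, where the minimal energy is now known.

Parametrise $\Gamma$ by arc-length $x$, with inner normal $n$. If $v\ge0$ is small in $C^1$, the normal graph $\gamma^v=\Gamma+vn$ is embedded in $\overline\Omega$. Its speed and curvature are

$$q=\sqrt{(1-hv)^2+(v')^2},\qquad\kappa=\frac{h(1-hv)^2+(1-hv)v''+2h(v')^2+h'vv'}{q^3}. \tag{5.1}$$

We write $\ell(v)=\mathcal H^1(\gamma^v)-P$ and $\mathcal E(v)=\mathcal W(\gamma^v)-\mathcal W(\Gamma)$.

The limiting profile is a rescaling of the one found in [13, Lemma 4.3]:

$$V(y)=\frac{1-y^2}2+\frac1{\rho^2}\Big(1-\frac{\cos\rho y}{\cos\rho}\Big),\qquad|y|\le1 .$$

Using $\tan\rho=\rho$, one checks that $V=V'=V''=0$ at $\pm1$ and that

$$\int V=\frac23,\quad\int(V')^2=\frac53,\quad\int(V'')^2=\rho^2,\quad\int y^2V=\frac2{15}-\frac4{3\rho^2}. \tag{5.2}$$

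We say that $C^2$-functions $v_j\ge0$ are *bumps at* $x_*$ if they vanish outside intervals $[x_j-r_j,x_j+r_j]$ with $x_j\to x_*$ and $r_j\to0$, and

$$\frac{v_j(x_j+r_jy)}{h(x_*)\,r_j^2}\to V(y)\quad\text{in }C^2([-1,1]).$$

**Lemma 5.1.** *Let $\gamma_j$ be minimisers of lengths $L_j>P$ which converge to $\Gamma$ strongly in $W^{2,2}$. For large $j$, we have $\gamma_j=\gamma^{v_j}$ with $\{v_j>0\}=(x_j-r_j,x_j+r_j)$. Along a subsequence, the $v_j$ are bumps at some point $x_*$.*

*Proof.* **A single free arc.** For large $j$, the curve $\gamma_j$ is an embedded normal graph, and $v_j\to0$ in $C^1$. The curvatures converge in $L^2$ to $h\ge h_0$, so $\int\kappa_-$ and $\mathcal H^1(\{\kappa<0\})$ tend to zero. Lemma 3.1 gives a free arc with $k_j\to0$ and $\omega_j\to\infty$. Hence $\lambda_j\to\infty$, and by Proposition 3.2 this is the only free arc.

Along it, $ds=(1+o(1))\,dx$. The bounds $\Pi<b-a\le2\Pi$ then show that, for a subsequence, $\omega_jr_j\to\mu\in[\pi,2\pi]$. We may also assume that $x_j\to x_*$.

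**The profile.** The amplitude $A_j=2k_j\omega_j$ of the curvature is at least $h_0$, so we may assume that $h(x_j)/A_j\to\eta\in[0,1]$. By (5.1), $\kappa=(1+o(1))v_j''+h+o(1)$ uniformly. As $\operatorname{cn}(\cdot,k_j)\to\cos$ locally uniformly, a further subsequence satisfies

$$\frac{v_j''(x_j+r_jy)}{A_j}\to f(y)=c_1\cos\mu y+c_2\sin\mu y-\eta,\qquad c_1^2+c_2^2=1,$$

uniformly on $[-1,1]$.

The functions $v_j$, $v_j'$ and $v_j''$ vanish at both ends of the interval. Therefore $f(\pm1)=0$ and $\int f=\int yf=0$. The odd part of these conditions reads

$$c_2\sin\mu=0,\qquad c_2(\sin\mu-\mu\cos\mu)=0,$$

so $c_2=0$. The even part reads $c_1\cos\mu=\eta$ and $c_1\sin\mu=\mu\eta$. Hence $\eta>0$ and $\tan\mu=\mu$, which means that $\mu=\rho$. We conclude that $f=\eta V''$, and integrating twice proves the claim. ∎

A function with short support also defines a normal graph over the circle of radius $1/h_0$. We denote the corresponding excess length and energy by $\ell_0(v)$ and $\mathcal E_0(v)$. From now on, we drop the index $j$.

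**Lemma 5.2.** *Bumps at $x_*$ satisfy*

$$\ell(v)=\big(\tfrac16+o(1)\big)h(x_*)^2r^3,\qquad\mathcal E(v)=\big(\rho^2+o(1)\big)h(x_*)^2r. \tag{5.3}$$

*Suppose that $h(x_*)=h_0$. Let $\bar x$ be the barycentre of $v$, and put $\sigma=\frac12h_0h''(x_*)\int y^2V$. Then*

$$\begin{aligned}\ell_0(v)&=\ell(v)+\big(h(\bar x)-h_0\big)\int v\,dx+\sigma r^5+o(r^5),\\ \mathcal E(v)&=\mathcal E_0(v)+\tfrac43h_0h''(x_*)r^3+o(r^3).\end{aligned} \tag{5.4}$$

*Proof.* We have $v=O(r^2)$, $v'=O(r)$ and $v''=O(1)$. By (5.1),

$$q=1-hv+\tfrac12(v')^2+R_1(h,v,v'),\qquad\kappa^2q=(h+v'')^2+R_2(h,v,v',v'')+O(r^3).$$

The last error accounts for the term $h'vv'$. The functions $R_1$ and $R_2$ are smooth and independent of $\Omega$, and they satisfy

$$|R_1|+|\partial_hR_1|\le Cr^4,\qquad|R_2|+|\partial_hR_2|\le Cr^2 .$$

Integrating over the support and using $\int hv''=\int h''v$, we obtain

$$\ell(v)=\int\Big(\frac{(v')^2}2-hv+R_1\Big)dx,\qquad\mathcal E(v)=\int\big((v'')^2+2h''v+R_2\big)dx+O(r^4).$$

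Together with (5.2), this proves (5.3).

The same formulas hold for the disc, with $h\equiv h_0$. If $h(x_*)=h_0$, then $h-h_0=o(1)$ on the support of $v$. Subtraction gives

$$\ell_0-\ell=\int(h-h_0)v\,dx+o(r^5),\qquad\mathcal E-\mathcal E_0=2\int h''v\,dx+o(r^3).$$

Since $V$ is even, $\bar x$ lies within $o(r)$ of the centre of the support. When $h$ is expanded about $\bar x$, the linear term integrates to zero against $v$. Now (5.4) follows from (5.2). ∎

*Proof of Theorem 1.2.* **Set-up.** Let $m_0(\delta)$ be the least excess energy at excess length $\delta$ in the disc of radius $1/h_0$. By Theorem 1.1 and scaling, $m_0$ is increasing for small $\delta$, and

$$m_0(\delta)=h_0\big(m(2\pi+h_0\delta)-2\pi\big)=\Theta h_0^{4/3}\delta^{1/3}+\Theta_1h_0^2\delta+O(\delta^{5/3}).$$

Consider bumps at a minimum point $x_*$ of $h$ with $\ell(v)=\delta$. By (5.3), $r^3\sim6\delta/h_0^2$, and so $m_0'(\delta)\sim2\rho^2/r^2$. By (5.2),

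$$2\rho^2\sigma+\tfrac43h_0h''(x_*)=\tfrac2{15}\rho^2h_0h''(x_*).$$

Consequently,

$$m_0\big(\delta+\sigma r^5+o(r^5)\big)+\frac43h_0h''(x_*)r^3=m_0(\delta)+\frac{4\rho^2}5\frac{h''(x_*)}{h_0}\,\delta+o(\delta). \tag{5.5}$$

**Upper bound.** Choose $x_*$ with $h(x_*)=h_0$ and $h''(x_*)=h_2$. Let $v$ be the normal graph function of the minimiser in the disc of radius $1/h_0$ with excess length $\tilde\delta$, centred at $x_*$. It is even about $x_*$, so $\bar x=x_*$.

As $\tilde\delta\to0$, these minimisers converge strongly to the circle. By Lemma 5.1, applied to the disc, the functions $v$ are bumps. The quantity $\ell(v)\sim\tilde\delta$ depends continuously on $\tilde\delta$, so it takes every small positive value $\delta$. Since $\mathcal E_0(v)=m_0(\ell_0(v))$, equations (5.4) and (5.5) give

$$m_\Omega(P+\delta)-\mathcal W(\Gamma)\le m_0(\delta)+\frac{4\rho^2}5\frac{h_2}{h_0}\,\delta+o(\delta). \tag{5.6}$$

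**Convergence to the boundary.** Take any sequence of minimisers with $\delta\searrow0$. By (5.6), a subsequence converges weakly in $W^{2,2}$ to a curve of energy at most $\mathcal W(\Gamma)$. A homothety with factor $P/(P+\delta)$ about a point of $\Omega$ maps $\overline{\mathcal M}{}^\Omega_{P+\delta}$ into $\overline{\mathcal M}{}^\Omega_P$, so the limit lies in $\overline{\mathcal M}{}^\Omega_P$. By tightness, it is $\Gamma$. The energies then converge, and the convergence is strong.

Along a further subsequence, Lemma 5.1 shows that the minimisers are given by bumps $v$ at some point $x_*$. By (5.3),

$$\mathcal E(v)\sim\Theta\,h(x_*)^{4/3}\delta^{1/3},$$

and (5.6) forces $h(x_*)=h_0$.

**Lower bound.** The graph of $v$ over the circle is admissible in the disc, so $\mathcal E_0(v)\ge m_0(\ell_0(v))$. We have $h(\bar x)\ge h_0$, and $m_0$ is increasing. Equations (5.4) and (5.5) therefore yield

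$$\mathcal E(v)\ge m_0(\delta)+\frac{4\rho^2}5\frac{h''(x_*)}{h_0}\,\delta+o(\delta).$$

Since $h''(x_*)\ge h_2$, comparison with (5.6) shows that $h''(x_*)=h_2$ and that equality holds in (5.6). The length of the detached arc is given by (5.3). As the sequence of minimisers was arbitrary, the theorem follows. ∎

## 6. Containers Close to the Disc

If $h$ oscillates, a curve can save energy by cutting across the oscillations. In doing so it loses length, which it must recover by buckling. The exponent $2/5$ is the one at which these effects balance.

Since we only control $2/5$ of a derivative of $h$, we use polar coordinates. The curve $r=1/u(\vartheta)$ has length, energy and curvature

$$\int_0^{2\pi}B(u,u')\,d\vartheta,\qquad\int_0^{2\pi}H(u,u')(u+u'')^2\,d\vartheta,\qquad\frac{u^3(u+u'')}{(u^2+(u')^2)^{3/2}},$$

where

$$B(u,p)=\frac{(u^2+p^2)^{1/2}}{u^2},\qquad H(u,p)=\frac{u^4}{(u^2+p^2)^{5/2}}.$$

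At $u=U$, a direct computation gives $B_u-(B_p)'=-h/U^3$.

*Proof of Theorem 1.3.* **First claim: set-up.** Suppose that $U_j\to1$ in $C^{2,2/5}$ and that $\Omega_j$ is not tight. Then there are minimisers $\gamma_j\ne\Gamma_j$ of length $P_j$ with $\mathcal W(\gamma_j)\le\mathcal W(\Gamma_j)\to2\pi$.

Any weak limit has length $2\pi$ and energy at most $2\pi$, so it is a circle of radius one [13, Lemma 2.1]. It lies in the closed unit disc and is therefore the unit circle. As the energies converge, the convergence is strong in $W^{2,2}$.

For large $j$, the curve $\gamma_j$ is thus a polar graph with $u=U+v$, where $v\ge0$, $v\not\equiv0$ and $v\to0$ in $W^{2,2}$. We omit the index and write $N=\|v''\|_{L^2}$. All constants below are independent of $j$.

**Using the length constraint.** Taylor's formula gives

$$0=\mathcal H^1(\gamma)-P\le-\int\frac h{U^3}\,v+C\int\big(v^2+(v')^2\big).$$

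Since $h/U^3\to1$ and $v\to0$ uniformly, it follows that

$$\|v\|_{L^1}\le C\|v'\|_{L^2}^2 .$$

Splitting the Fourier series of $v$ at a frequency $R>0$ shows that $\|v'\|_{L^2}^2\le CR^3\|v\|_{L^1}^2+R^{-2}N^2$. Optimising in $R$, we obtain

$$\|v'\|_{L^2}\le C\|v\|_{L^1}^{2/5}N^{3/5}.$$

The last two displayed inequalities imply

$$\|v'\|_{L^2}\le CN^3,\qquad\|v\|_{L^1}\le CN^6. \tag{6.1}$$

In particular, $N>0$ and $\|v\|_{C^1}\le CN$.

**Expanding the energy.** We have $H(u,u')=H(U,U')+O(v+|v'|)$. By (6.1),

$$\int(v+|v'|)\big(1+(v'')^2\big)\le CN^3 .$$

With $g=H(U,U')(U+U'')$, it follows that

$$\mathcal W(\gamma)-\mathcal W(\Gamma)=\int H(U,U')(v'')^2+2\int gv''+O(N^3).$$

The Hölder seminorm $[g]_{2/5}$ tends to zero. Let $g_\tau$ be the mollification of $g$ at scale $\tau=N^{5/2}$. Then

$$\Big|\int gv''\Big|\le\Big|\int(g-g_\tau)v''\Big|+\Big|\int g_\tau''\,v\Big|\le C[g]_{2/5}\big(\tau^{2/5}N+\tau^{-8/5}N^6\big)=o(N^2).$$

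Hence $\mathcal W(\gamma)-\mathcal W(\Gamma)=(1+o(1))N^2>0$, a contradiction.

**Second claim.** Fix $M\ge1$ and let

$$U_j=1+Mj^{-12/5}\cos j\vartheta .$$

Then $U_j\to1$ in $C^{2,\alpha}$ for every $\alpha<2/5$, and $\Omega_j$ is a container for large $j$. For such $j$, both $B(U_j,U_j')$ and $H(U_j,U_j')$ differ from $1$ by at most $CMj^{-12/5}$, where $C$ is an absolute constant. Therefore

$$|P_j-2\pi|\le CMj^{-12/5},\qquad\mathcal W(\Gamma_j)=2\pi+\big(\pi M^2+o(1)\big)j^{-4/5}.$$

The container $\Omega_j$ properly contains the disc of radius $R_j=(1+Mj^{-12/5})^{-1}$, so $P_j>2\pi R_j$. For $0\le\delta\le j^{-12/5}$, Theorem 1.1 gives

$$m_{\Omega_j}(P_j+\delta)\le\frac1{R_j}\,m\Big(\frac{P_j+\delta}{R_j}\Big)\le2\pi+CM^{1/3}j^{-4/5}.$$

If $M$ is chosen so that $\pi M^2>CM^{1/3}$, the claim follows for all large $j$. ∎

## 7. Conclusion

For the unit disc, the present state of the problem is as follows.

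1. For $L\le2\pi$, the minimisers are circles.
2. For $2\pi<L\le2\pi+1/10$, the minimiser and its energy are given by Theorem 1.1.
3. For larger $L$, our argument shows that a minimiser is one of the curves $\gamma_k$, or has a multiple point, or has total absolute curvature at least $4\pi$. We do not know where the first alternative ceases to hold. The bound $1/10$ comes from Theorem 2.2, which ignores the confinement, and is not optimal.
4. As $L\to\infty$, the energy is described in [10].

In other containers, Theorem 1.2 gives the energy up to $o(\delta)$ and locates the blister, provided that the container is tight. By Theorem 1.3, this includes all ellipses of small eccentricity. A characterisation of tight containers far from the disc remains open. The numerical scheme of [1] may help to explore both questions.

## Appendix A. Proofs of the Auxiliary Lemmas

*Proof of Lemma 2.1.* A minimising sequence is bounded in $W^{2,2}$. A subsequence converges weakly in $W^{2,2}$ and strongly in $C^1$. Its limit lies in $\overline{\mathcal M}{}_L^\Omega$ and is a minimiser by lower semicontinuity.

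Now let $\gamma\subset\overline\Omega$ be embedded. We first approximate it in $W^{2,2}$ by strictly longer embedded curves in $\overline\Omega$.

If $\gamma\ne\Gamma$, it has a free arc. This arc is not straight, since a segment tangent to $\Gamma$ leaves $\overline\Omega$. A small variation supported in the arc therefore increases the length.

If $\gamma=\Gamma$, choose $0\le\chi\in C_c^\infty(\mathbb R)$ with $\frac12\int(\chi')^2>\max h\int\chi$. The functions $v=r^2\chi(x/r)$ tend to zero in $W^{2,2}$ as $r\to0$. By (5.1), their graphs are longer than $\Gamma$ for small $r$.

A homothety about a point of $\Omega$ restores the length $L$ and moves the curve into the open set $\Omega$. We then mollify, rescale once more and reparametrise. These steps preserve embeddedness, which is open in $C^1$. ∎

*Proof of Lemma 2.3.* The region enclosed by $\gamma$ lies in $\Omega$, so $\nu=n$ at contact points. The first variations of length and energy in the direction $Y$ are

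$$d\mathcal H^1[Y]=\int T\cdot Y'\,ds,\qquad d\mathcal W[Y]=\int\big(2\gamma''\cdot Y''-3\kappa^2T\cdot Y'\big)ds .$$

As free arcs are not straight, there is $Y_0$, compactly supported in one of them, with $d\mathcal H^1[Y_0]=1$. Put $\lambda=d\mathcal W[Y_0]$ and $\Lambda=d\mathcal W-\lambda\,d\mathcal H^1$.

Suppose that $Y\cdot\nu>0$ on the contact set. By the implicit function theorem, there is a function $c$ with $c(0)=0$ and $c'(0)=-d\mathcal H^1[Y]$ such that $\gamma+\tau Y+c(\tau)Y_0$ has length $L$. For small $\tau>0$, this curve is embedded in $\overline\Omega$. Hence $\Lambda[Y]\ge0$. By approximation, the same holds whenever $Y\cdot\nu\ge0$ on the contact set.

Choose a smooth $Y_1$ with $Y_1\cdot\nu\ge1$. Testing with $\|Y\|_\infty Y_1\pm Y$ gives $|\Lambda[Y]|\le\|Y\|_\infty\Lambda[Y_1]$. Also $\Lambda[Y]=0$ if $Y$ vanishes on the contact set. So $\Lambda$ is a finite vector measure supported on the contact set.

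In the sense of distributions, $\Lambda=F'$, where

$$F=2\gamma'''+(3\kappa^2+\lambda)T .$$

Thus $F$ is bounded, and it is constant on each free arc. It follows that $\gamma'''\in L^1$, then that $\kappa$ is bounded, and finally that $\gamma'''\in L^\infty$. The identity $\gamma'''=\kappa'\nu-\kappa^2T$ gives (2.1). At contact points, $\kappa\ge h$ because the $C^2$-curve $\gamma$ touches $\Gamma$ from inside.

On an arc with constant $F$, integration by parts gives $\Lambda[Y]=[\,2\kappa\,\nu\cdot Y'-F\cdot Y\,]_a^b$, which is (2.2). ∎

## Appendix B. Proof of the Numerical Estimate

*Proof of Lemma 4.3.* Let $k^2=1/6$ and $S_n=\int_0^{\pi+\varphi}\sin^{2n}\psi\,d\psi$, so that

$$S_0=\pi+\varphi,\qquad2S_1=S_0-\sin\varphi\cos\varphi,\qquad4S_2=3S_1-\sin^3\varphi\cos\varphi .$$

For $0\le z\le1/6$, the Taylor series give

$$1-\tfrac32z-\tfrac34z^2\le\frac{1-2z}{\sqrt{1-z}}\le1-\tfrac32z-\tfrac58z^2,\qquad1+\tfrac12z+\tfrac38z^2\le\frac1{\sqrt{1-z}}\le1+\tfrac35z .$$

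Setting $z=\frac16\sin^2\psi$ and integrating, we obtain

$$S_0-\frac{S_1}4-\frac{S_2}{48}\le X\le S_0-\frac{S_1}4-\frac{5S_2}{288},\qquad S_0+\frac{S_1}{12}+\frac{S_2}{96}\le t\le S_0+\frac{S_1}{10}.$$

We evaluate these bounds at two angles. The entries below are values of elementary functions, accurate to $10^{-5}$.

| $\tan\varphi$ | $S_0$ | $S_1$ | $S_2$ | $\cos\varphi$ | $\Delta(\varphi)\tan\varphi$ | $\arcsin(k\sin\varphi)$ |
|---|---|---|---|---|---|---|
| 4.26 | 4.48182 | 2.12967 | 1.54454 | 0.22853 | 3.90909 | 0.40873 |
| 4.28 | 4.48286 | 2.13066 | 1.54547 | 0.22752 | 3.92726 | 0.40884 |

In the first row $X>3.917$, and in the second $X<3.924$. Hence the solution of (1.1) satisfies $4.26<\tan\varphi<4.28$.

For fixed $k$, the expression defining $D$ has $\varphi$-derivative $-4kt\sin\varphi<0$. The second row therefore gives $D>0.101$, and the first gives $D<0.12$. Finally,

$$\int_0^{\pi+\varphi}\frac{\cos^2\psi}{\Delta}\,d\psi\le S_0-S_1+\frac{S_1-S_2}{10}<2.411,$$

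where the bound is evaluated at the larger angle. Thus

$$w<\frac{4k\cdot2.411}{0.2275}-4\cdot0.4087<15.7,$$

and $(2\pi+0.12)(2\pi+15.7)<141$. ∎

## References

[1] S. Bartels, P. Weyer, *Computing confined elasticae*, arXiv:2203.09453.

[2] L. Boué, M. Adda-Bedia, A. Boudaoud, D. Cassani, Y. Couder, A. Eddi, M. Trejo, *Spiral patterns in the packing of flexible structures*, Phys. Rev. Lett. 97 (2006).

[3] E. Cerda, L. Mahadevan, *Confined developable elastic surfaces: cylinders, cones and the Elastica*, Proc. R. Soc. A 461 (2005).

[4] P. F. Byrd, M. D. Friedman, *Handbook of Elliptic Integrals for Engineers and Scientists*, Springer, 1971. (Reference for the elliptic functions and integrals in Section 2.)

[5] F. Dayrens, S. Masnou, M. Novaga, *Existence, regularity and structure of confined elasticae*, ESAIM Control Optim. Calc. Var. 24 (2018), 25–43.

[6] R. De Pascalis, G. Napoli, S. S. Turzi, *Growth-induced blisters in a circular tube*, Physica D 283 (2014); arXiv:1311.6909.

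[7] P. W. Dondl, L. Mugnai, M. Röger, *Confined elastic curves*, SIAM J. Appl. Math. 71 (2011); arXiv:1005.3668.

[8] T. Miura, M. Müller, F. Rupp, *Optimal thresholds for preserving embeddedness of elastic flows*, Amer. J. Math. 147 (2025); arXiv:2106.09549.

[9] T. Miura, K. Yoshizawa, *General rigidity principles for stable and minimal elastic curves*, arXiv:2301.08384.

[10] L. Mugnai, *Confined elastic wires of large length: the sharp second-order asymptotics*, arXiv:2609.10605.

[11] S. Müller, M. Röger, *Confined structures of least bending energy*, J. Differential Geom. 97 (2014).

[12] Yu. L. Sachkov, *Conjugate points in the Euler elastic problem*, J. Dyn. Control Syst. 14 (2008).

[13] S. Wojtowytsch, *Confined elasticae and the buckling of cylindrical shells*, Adv. Calc. Var., doi:10.1515/acv-2019-0033; arXiv:1812.05045.
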